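\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\RnRn}{\mathbb{R}^n\times\mathbb{R}^n}
\newcommand{\N}{\mathbb{N}}
\newcommand{\s}{\mathcal{S}(\mathbb{R}^n)}
\newcommand{\sd}{\mathcal{S}'(\mathbb{R}^n)}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tm}{\tilde{m}}
\newcommand{\e}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dq}{\textrm{\textit{\dj}}}
\DeclareMathOperator{\ad}{ad}

\title{A Short Proof of the Characterization of\\
Non-Smooth Pseudodifferential Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

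\begin{document}
\maketitle

\begin{abstract}
Abels and Pfeuffer proved that an operator on $\Rn$ has a symbol in a non-smooth
class $C^{\tau}S^m_{1,0}$ if sufficiently many of its iterated commutators are
bounded between $L^q$-Sobolev spaces. We derive this theorem from a single
weighted estimate, which allows us to apply the operator to plane waves and to
read off its symbol. No kernel theorem, oscillatory integral, symbol reduction or
compactness argument is needed. The proof also lowers the number of derivatives
lost in the frequency variable from $n+2$ to $\lfloor n/q\rfloor+1$, and we show
that this number is optimal.
\end{abstract}

\section{Introduction}

A function $p$ on $\RnRn$ which is continuous and of polynomial growth defines
the pseudodifferential operator
\begin{align*}
  p(x,D_x)u(x):=\int_{\Rn}e^{ix\cdot\xi}p(x,\xi)\hat u(\xi)\,\dq\xi,
  \qquad u\in\s,\ x\in\Rn.
\end{align*}
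Commuting this operator with $x_j$ or $D_{x_j}$ amounts to differentiating its
symbol. Beals \cite{Beals} discovered that, conversely, operators with symbols in
a smooth H\"ormander class can be recognized by the boundedness of their iterated
commutators between $L^2$-Sobolev spaces. Related criteria are due to Coifman and
Meyer \cite{CM} and to Cordes \cite{Cordes}, and the $L^q$-version is due to
Ueberberg \cite{Ueberberg}. For other proofs in the smooth $L^2$-setting we refer
to Bony \cite{Bony} and to Cornean, Helffer and Purice \cite{CHP}.

Abels and Pfeuffer \cite{AP1} studied what remains true if only finitely many
commutators are bounded. This leads to the following symbols. Let $m\in\R$,
$0\le\rho\le1$, $M\in\N_0\cup\{\infty\}$ and $\tau>0$ with $\tau\notin\N$. We
write $p\in C^{\tau}S^m_{\rho,0}(\RnRn;M)$ if, whenever $|\alpha|\le M$ and
$|\beta|\le\lfloor\tau\rfloor$,
\begin{itemize}
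  \item[i)] $\partial_x^{\beta}p(x,\cdot)\in C^M(\Rn)$ for every $x$, and
    $\partial_x^{\beta}\partial_{\xi}^{\alpha}p$ is continuous on $\RnRn$,
  \item[ii)] $\|\partial_{\xi}^{\alpha}p(\cdot,\xi)\|_{C^{\tau}(\Rn)}
    \le C_{\alpha}\jb{\xi}^{m-\rho|\alpha|}$ for every $\xi\in\Rn$.
\end{itemize}
An operator belongs to $OPC^{\tau}S^m_{\rho,0}(\RnRn;M)$ if it agrees on $\s$
with $p(x,D_x)$ for such a $p$. The hypothesis on the commutators, which are
recalled in Subsection \ref{sub:comm}, reads as follows.

\begin{Def}\label{def:A}
  For $m,\rho,M$ as above, $\tm\in\N_0$ and $1<q<\infty$, an operator
  $P\in\mathscr{L}(H^m_q(\Rn),L^q(\Rn))$ belongs to $\A^{m,M}_{\rho,0}(\tm,q)$ if
  \begin{align*}
    \|[\ad(-ix)^{\alpha}\ad(D_x)^{\beta}P]u\|_{L^q}
    \le C_{\alpha,\beta}\|u\|_{H^{m-\rho|\alpha|}_q}
    \qquad\text{for } u\in\s,\ |\alpha|\le M,\ |\beta|\le\tm.
  \end{align*}
\end{Def}

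The main theorem of \cite{AP1}, cf.\ Subsections 4.4 and 4.5 there, is the
inclusion
\begin{align}\label{eq:AP}
  \A^{m,M}_{\rho,0}(\tm,q)\subseteq OPC^{\tau}S^m_{\rho,0}(\RnRn;M-n-2)
\end{align}
for $\rho\in\{0,1\}$, $M\ge n+2$ and $0<\tau\le\tm-n/q$, $\tau\notin\N$. Its
proof follows the scheme of Beals and Ueberberg. The operator is approximated by
smoothing operators, the kernel theorem provides double symbols for these, a
calculus of non-smooth oscillatory integrals reduces the double symbols to single
ones, and a convergent subsequence is extracted. This settles $m=\rho=0$, from
which the other cases are deduced. In \cite{AP2} the symbol reduction and the
compactness argument are reworked in order to obtain coefficients in uniformly
local Sobolev spaces.

The purpose of this paper is to prove \eqref{eq:AP} directly from the classical
formula
\begin{align}\label{eq:formula}
  p(x,\xi)=e^{-ix\cdot\xi}(Pe_{\xi})(x),\qquad e_{\xi}(x):=e^{ix\cdot\xi}.
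\end{align}
The obstacle is that $e_{\xi}\notin H^m_q(\Rn)$. However, if $N>n/q$, the
constant function can be written as
\begin{align}\label{eq:idea}
  1=\sum_{|\gamma|\le N}x^{\gamma}g_{\gamma}(x),
\end{align}
where the $g_{\gamma}$ and all their derivatives lie in $L^q(\Rn)$. Moving the
monomials $x^{\gamma}$ to the left of $P$ costs at most $N$ commutators, and on a
unit ball these factors are harmless. In this way we obtain \eqref{eq:AP} for all
$m\in\R$ and $0\le\rho\le1$ at once, with $\lfloor n/q\rfloor+1$ in place of
$n+2$ and with uniformly local Sobolev bounds for the symbol. Apart from
elementary Fourier analysis, we use only the Sobolev embeddings stated in
Subsection \ref{sub:spaces}.

Several ingredients come from earlier work. The idea of estimating
$e_{-\xi}P(e_{\xi}v)$, $v\in\s$, by commutators and Sobolev embedding goes back
to Beals and is also used in \cite{Ueberberg,AP1}. On the torus plane waves are
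admissible test functions, so that \eqref{eq:formula} can be used as it stands;
for commutator criteria in the compact case see \cite{CM} and Turunen
\cite{Turunen}. After Fourier transformation, \eqref{eq:idea} expresses the Dirac
measure as a sum of derivatives of more regular distributions. It is thus related
to Cordes' way of recovering a symbol with the help of a fundamental solution
\cite{Cordes}. Passing to weighted spaces by commuting with the weight is a
familiar device as well. Our contribution is the observation that the resulting
local estimate, Lemma \ref{lemma:key}, replaces the machinery described above and
gives the sharp number of derivatives.

Section \ref{sec:prelim} fixes the notation and records some elementary facts.
The weighted estimate is proved in Subsection \ref{sub:key} and the
characterization, Theorem \ref{thm:main}, in Subsection \ref{sub:main}. Section
\ref{sec:opt} contains an example showing optimality, which is not needed for the
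characterization.

\section{Preliminaries}\label{sec:prelim}

We use the notation of \cite{AP1}. Thus $\jb{x}=(1+|x|^2)^{1/2}$,
$D_{x_j}=-i\partial_{x_j}$, $\dq\xi=(2\pi)^{-n}d\xi$ and
$\hat u(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx$. The open ball of radius one with
center $z\in\Rn$ is called $B_z$. Functions are identified with the corresponding
multiplication operators. We always assume $1<q<\infty$.

\subsection{Function Spaces}\label{sub:spaces}

By $W^k_q$ and $C^{\tau}$ we mean the usual Sobolev and H\"older spaces. The
Bessel potential space $H^s_q(\Rn)$ carries the norm $\|\jb{D_x}^su\|_{L^q}$, and
$H^s_q(\Rn)\hookrightarrow H^t_q(\Rn)$ for $s\ge t$. The Sobolev embedding
theorem, cf.\ \cite[Theorem 4.12]{AF}, states that
\begin{align}\label{eq:Sobolev}
  W^{\tm}_q(B_z)\hookrightarrow C^{\tau}(\overline{B_z})
  \qquad\text{if } 0<\tau\le\tm-n/q,\ \tau\notin\N.
\end{align}
By translation the embedding constant does not depend on $z$. H\"older quotients
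at points of distance at least one are controlled by the supremum norm. Hence for
the same $\tau$
\begin{align}\label{eq:uloc}
  \|f\|_{C^{\tau}(\Rn)}\le C\sup_{z\in\Rn}\|f\|_{W^{\tm}_q(B_z)}.
\end{align}

The order of the symbol will come from the following standard bound.

\begin{lemma}\label{lemma:wave}
  Let $s\in\R$ and let $k>|s|+n$ be an even integer. Then
  \begin{align*}
    \|e_{\xi}v\|_{H^s_q}\le C\jb{\xi}^s\|v\|_{W^k_q}
    \qquad\text{for all } v\in\s,\ \xi\in\Rn.
  \end{align*}
\end{lemma}

\begin{proof}
  We have $e_{-\xi}\jb{D_x}^s(e_{\xi}v)=\kappa_{\xi}*(1-\Delta)^{k/2}v$, where
  $\hat\kappa_{\xi}(\eta)=\jb{\xi+\eta}^s\jb{\eta}^{-k}$. Peetre's inequality
  $\jb{\xi+\eta}^s\le 2^{|s|}\jb{\xi}^s\jb{\eta}^{|s|}$ shows that
  $|\partial_{\eta}^{\gamma}\hat\kappa_{\xi}(\eta)|
  \le C_{\gamma}\jb{\xi}^s\jb{\eta}^{|s|-k}$ for every $\gamma$. The right-hand
  side is integrable in $\eta$, so
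  $|x^{\gamma}\kappa_{\xi}(x)|\le C_{\gamma}\jb{\xi}^s$ for every $\gamma$.
  Therefore $\|\kappa_{\xi}\|_{L^1}\le C\jb{\xi}^s$, and Young's inequality
  applies.
\end{proof}

\subsection{Iterated Commutators}\label{sub:comm}

For a linear map $T:\s\to\sd$ and $L\in\{-ix_j,D_{x_j}\}$ let $\ad(L)T:=LT-TL$.
The commutator of any two such $L$ is a scalar, so the maps $\ad(L)$ commute with
each other. In particular it makes no difference that \cite{AP1} admits every
ordering of the commutators in Definition \ref{def:A}. We abbreviate
\begin{align*}
  T^{\alpha,\beta}:=\ad(-ix)^{\alpha}\ad(D_x)^{\beta}T
  \qquad\text{and}\qquad T_{\xi}:=e_{-\xi}\,T\,e_{\xi}.
\end{align*}
Conjugation with $e_{\xi}$ fixes $x_j$ and changes $D_{x_j}$ by an additive
constant. It therefore commutes with each $\ad(L)$, and the notation
$T^{\alpha,\beta}_{\xi}$ is unambiguous. Iterating the identities
$D_{x_j}T=TD_{x_j}+\ad(D_{x_j})T$ and $T(x_j-z_j)=(x_j-z_j)T-i\ad(-ix_j)T$, we get
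for all multi-indices $\beta,\gamma$ and all $z\in\Rn$ the Leibniz rules
\begin{align}
  D_x^{\beta}\,T&=\sum_{\delta\le\beta}\binom{\beta}{\delta}
     T^{0,\delta}D_x^{\beta-\delta},\label{eq:LeibD}\\
  T\,(x-z)^{\gamma}&=\sum_{\nu\le\gamma}\binom{\gamma}{\nu}(-i)^{|\nu|}
     (x-z)^{\gamma-\nu}\,T^{\nu,0}.\label{eq:Leibx}
\end{align}

\section{Characterization of Non-Smooth Pseudodifferential Operators}
\label{sec:char}

From now on $N:=\lfloor n/q\rfloor+1$. For $z\in\Rn$, $K\in\N_0$ and smooth $v$ we
put
\begin{align*}
  |v|_{z,K}:=\sum_{|\beta|\le K}
  \big\|\jb{\cdot-z}^{-N}\partial^{\beta}v\big\|_{L^q(\Rn)}.
\end{align*}
Since $Nq>n$, the weight $\jb{\cdot}^{-N}$ lies in $L^q(\Rn)$. Thus the constant
function has finite norm.

\subsection{A Weighted Estimate for the Operator $T_{\xi}$}\label{sub:key}

\begin{lemma}\label{lemma:key}
  Let $s\in\R$, $\tm\in\N_0$ and $T\in\A^{s,N}_{0,0}(\tm,q)$. Then there are
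  $K\in\N$ and $C>0$ such that
  \begin{align*}
    \|T_{\xi}v\|_{W^{\tm}_q(B_z)}\le C\jb{\xi}^s|v|_{z,K}
    \qquad\text{for all } v\in\s\text{ and } z,\xi\in\Rn.
  \end{align*}
\end{lemma}

\begin{proof}
  Let $w\in\s$, $|\nu|\le N$ and $|\beta|\le\tm$. By \eqref{eq:LeibD},
  \begin{align*}
    D_x^{\beta}T^{\nu,0}_{\xi}w=\sum_{\delta\le\beta}\binom{\beta}{\delta}
    e_{-\xi}\,T^{\nu,\delta}\big(e_{\xi}D_x^{\beta-\delta}w\big).
  \end{align*}
  Each $T^{\nu,\delta}$ is bounded from $H^s_q$ to $L^q$. With $k$ as in Lemma
  \ref{lemma:wave} and $K:=k+\tm$ it follows that
  \begin{align}\label{eq:global}
    \|T^{\nu,0}_{\xi}w\|_{W^{\tm}_q(\Rn)}\le C\jb{\xi}^s\|w\|_{W^K_q(\Rn)}.
  \end{align}

  To bring in the weight, set $h(x):=\sum_{|\gamma|\le N}x^{2\gamma}$ and
  $g_{\gamma}(x):=x^{\gamma}/h(x)$ for $|\gamma|\le N$. Then \eqref{eq:idea}
  holds. The polynomial $h$ has degree $2N$, and $h(x)\ge c\jb{x}^{2N}$ by the
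  multinomial theorem. Hence
  $|\partial^{\beta}g_{\gamma}(x)|\le C_{\beta}\jb{x}^{-N}$ for all $\beta$. The
  Schwartz functions $w_{\gamma}:=g_{\gamma}(\cdot-z)v$ therefore satisfy
  \begin{align*}
    v=\sum_{|\gamma|\le N}(x-z)^{\gamma}w_{\gamma}
    \qquad\text{and}\qquad \|w_{\gamma}\|_{W^K_q(\Rn)}\le C|v|_{z,K},
  \end{align*}
  with $C$ independent of $z$ and $v$. Now \eqref{eq:Leibx} gives
  \begin{align*}
    T_{\xi}v=\sum_{|\gamma|\le N}\sum_{\nu\le\gamma}\binom{\gamma}{\nu}
    (-i)^{|\nu|}(x-z)^{\gamma-\nu}\,T^{\nu,0}_{\xi}w_{\gamma}.
  \end{align*}
  On $B_z$ the factors $(x-z)^{\gamma-\nu}$ and their derivatives are bounded
  independently of $z$. It remains to apply \eqref{eq:global} to each term.
\end{proof}

\subsection{Characterization of Operators with Symbols in $C^{\tau}S^m_{\rho,0}$}
\label{sub:main}

Formula \eqref{eq:formula} says that $p(\cdot,\xi)=P_{\xi}1$. The previous lemma
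gives a meaning to the right-hand side and estimates it at the same time.

\begin{thm}\label{thm:main}
  Let $m\in\R$, $0\le\rho\le1$, $1<q<\infty$ and $\tm\in\N$ with $\tm>n/q$. Let
  $M\in\N\cup\{\infty\}$ with $M\ge N=\lfloor n/q\rfloor+1$. Then every
  $P\in\A^{m,M}_{\rho,0}(\tm,q)$ agrees on $\s$ with an operator $p(x,D_x)$, where
  \begin{align*}
    p\in C^{\tau}S^m_{\rho,0}(\RnRn;M-N)
    \qquad\text{for all } 0<\tau\le\tm-n/q,\ \tau\notin\N.
  \end{align*}
  Moreover, for $|\alpha|\le M-N$ and $\xi\in\Rn$,
  \begin{align}\label{eq:symbol}
    \sup_{z\in\Rn}\|\partial_{\xi}^{\alpha}p(\cdot,\xi)\|_{W^{\tm}_q(B_z)}
    \le C_{\alpha}\jb{\xi}^{m-\rho|\alpha|}.
  \end{align}
\end{thm}

\begin{proof}
  Write $X_z:=W^{\tm}_q(B_z)$ and let $|\alpha|\le M-N$. Since
  $(P^{\alpha,0})^{\nu,\beta}=P^{\alpha+\nu,\beta}$ and
  $H^{m-\rho|\alpha|}_q\hookrightarrow H^{m-\rho|\alpha+\nu|}_q$, we have
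  $P^{\alpha,0}\in\A^{m-\rho|\alpha|,N}_{0,0}(\tm,q)$. By Lemma \ref{lemma:key}
  there is a $K=K(\alpha)$ with
  \begin{align}\label{eq:key}
    \|P^{\alpha,0}_{\xi}v\|_{X_z}\le C_{\alpha}\jb{\xi}^{m-\rho|\alpha|}|v|_{z,K}
    \qquad\text{for all } v\in\s,\ z,\xi\in\Rn.
  \end{align}
  The case $\alpha=0$, $\xi=0$ shows that $P:\s\to X_z$ is continuous. By
  \eqref{eq:Sobolev}, $Pv$ is thus a continuous function, and $v\mapsto Pv(x)$ is
  a tempered distribution for each $x\in\Rn$.

  \emph{Step 1: Construction of the symbol.} Choose $\chi\in C_c^{\infty}(\Rn)$
  equal to $1$ near the origin. For $j\in\N$ put $\chi_j:=\chi(\cdot/j)$ and
  \begin{align*}
    p_j(x,\xi):=(P_{\xi}\chi_j)(x)=e^{-ix\cdot\xi}P(e_{\xi}\chi_j)(x).
  \end{align*}
  The maps $\xi\mapsto e_{\xi}\chi_j\in\s$ and
  $\xi\mapsto e_{-\xi}\in\mathscr{L}(X_z)$ are smooth. Hence so is
  $\xi\mapsto p_j(\cdot,\xi)\in X_z$. By the product rule, a derivative
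  $\partial_{\xi_l}$ replaces $P$ by $-ix_lP+P\,ix_l=\ad(-ix_l)P$. Inductively,
  \begin{align}\label{eq:der}
    \partial_{\xi}^{\alpha}p_j(\cdot,\xi)=P^{\alpha,0}_{\xi}\chi_j.
  \end{align}
  Each derivative of $\chi_j$ is bounded uniformly in $j$, and $\chi_j=1$ on any
  given ball for large $j$. Since $\jb{\cdot}^{-N}\in L^q(\Rn)$, we obtain, using
  dominated convergence for the limit,
  \begin{align}\label{eq:chi}
    \sup_{j,z}|\chi_j|_{z,K}<\infty
    \qquad\text{and}\qquad
    \lim_{j\to\infty}|\chi_j-1|_{z,K}=0\quad\text{for each } z.
  \end{align}
  Now take $v=\chi_j-\chi_{j'}$ in \eqref{eq:key}. By \eqref{eq:der} and
  \eqref{eq:chi}, the sequence $(\partial_{\xi}^{\alpha}p_j(\cdot,\xi))_j$ is
  Cauchy in $X_z$, locally uniformly in $\xi$, for every $z$ and every
  $|\alpha|\le M-N$. Consequently $p_j$ converges pointwise to a function $p$,
  the map $\xi\mapsto p(\cdot,\xi)\in X_z$ is of class $C^{M-N}$, and its
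  derivatives are the limits of \eqref{eq:der}. Taking $v=\chi_j$ in
  \eqref{eq:key}, we see that \eqref{eq:symbol} holds for $p_j$ uniformly in $j$,
  and hence for $p$. Condition i) in the definition of the symbol class now
  follows from \eqref{eq:Sobolev}, and condition ii) from \eqref{eq:uloc}.

  \emph{Step 2: Identification of the operator.} Let $u\in\s$ and $x\in\Rn$.
  Fourier inversion gives $\chi_ju=\int e_{\xi}\chi_j\,\hat u(\xi)\,\dq\xi$. This
  integral converges in $\s$, because each Schwartz seminorm of $e_{\xi}\chi_j$
  grows at most polynomially in $\xi$. Applying the distribution $v\mapsto Pv(x)$
  yields
  \begin{align*}
    P(\chi_ju)(x)=\int e^{ix\cdot\xi}p_j(x,\xi)\hat u(\xi)\,\dq\xi.
  \end{align*}
  As $j\to\infty$, the left-hand side tends to $Pu(x)$, since $\chi_ju\to u$ in
  $\s$. By Step 1, $p_j\to p$ pointwise and $|p_j(x,\xi)|\le C\jb{\xi}^m$. So the
  right-hand side tends to $p(x,D_x)u(x)$ by dominated convergence.
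\end{proof}

This contains the theorem of Abels and Pfeuffer in its original form:

\begin{kor}
  Let $m\in\R$, $\rho\in\{0,1\}$, $1<q<\infty$, $\tm\in\N$ with $\tm>n/q$, and
  $M\in\N\cup\{\infty\}$ with $\tilde M:=M-(n+1)\ge1$. If
  $P\in\A^{m,M}_{\rho,0}(\tm,q)$, then for all $\tau\in(0,\tm-n/q]\setminus\N$
  \begin{align*}
    P\in OPC^{\tau}S^m_{\rho,0}(\RnRn;\tilde M-1)
    \cap\mathscr{L}(H^m_q(\Rn),L^q(\Rn)).
  \end{align*}
\end{kor}

\begin{proof}
  From $q>1$ we get $N\le n$. Thus Theorem \ref{thm:main} applies and
  $M-N\ge\tilde M-1$. The boundedness of $P$ is part of Definition \ref{def:A}.
\end{proof}

\section{Optimality of the Loss of Derivatives}\label{sec:opt}

An operator of rank one shows that $M-N$ cannot be replaced by a larger integer
in Theorem \ref{thm:main}.

\begin{prop}
  Let $m,\rho,q,\tm$ and $M<\infty$ be as in Theorem \ref{thm:main}. Then there
  is a $P\in\A^{m,M}_{\rho,0}(\tm,q)$ which does not belong to
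  $OPC^{\tau}S^m_{\rho,0}(\RnRn;M-N+1)$ for any $\tau$.
\end{prop}

\begin{proof}
  Let $1/q+1/q'=1$. Choose $\phi\in C_c^{\infty}(\Rn)$ with $\phi(0)=1$ and a
  smooth $\theta:\R\to[0,1]$ which equals $0$ on $(-\infty,0]$ and $1$ on
  $[1,\infty)$. Define
  \begin{align*}
    \psi(y):=\frac{\theta(y_1)\jb{y}^{-M-n/q'}}{\log(2+|y|^2)},
    \qquad Pu(x):=\phi(x)\int\psi(y)u(y)\,dy.
  \end{align*}
  For $|\nu|\le M$ and any $\delta$, the function $y^{\nu}\partial^{\delta}\psi$
  and each of its derivatives is bounded by a multiple of
  $\jb{y}^{-n/q'}/\log(2+|y|^2)$, which lies in $L^{q'}(\Rn)$ because $q'>1$.
  Hence $y^{\nu}\partial^{\delta}\psi$ belongs to every $H^{-s}_{q'}(\Rn)$ and
  defines a bounded functional on every $H^s_q(\Rn)$. The operator
  $P^{\alpha,\beta}$ has the kernel
  $(-i(x-y))^{\alpha}(D_x+D_y)^{\beta}[\phi(x)\psi(y)]$. For $|\alpha|\le M$ this
  is a finite sum of products of a test function in $x$ with such a function of
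  $y$. Therefore $P\in\A^{m,M}_{\rho,0}(\tm,q)$.

  Put $L:=M-N+1$ and suppose that $P=p(x,D_x)$ with
  $p\in C^{\tau}S^m_{\rho,0}(\RnRn;L)$. Evaluation at $x=0$ gives
  $\hat\psi(-\xi)=p(0,\xi)$. So the Fourier transform of the non-negative
  function $f:=y_1^L\psi$ is continuous and polynomially bounded. Consequently
  \begin{align*}
    \int f(y)e^{-|\e y|^2/2}\,dy=(2\pi)^{-n/2}\int\hat f(\e\xi)e^{-|\xi|^2/2}\,d\xi
  \end{align*}
  stays bounded as $\e\to0$, and $f\in L^1(\Rn)$ by monotone convergence. On the
  other hand $L\ge M-n/q$, so that $f(y)\ge c|y|^{-n}/\log(2+|y|^2)$ on the set
  where $y_1\ge\max\{1,|y|/2\}$. This lower bound is not integrable over that
  set, which is a contradiction.
\end{proof}

\end{document}
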